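# Uniqueness and strong stability for the gas chromatography system with arbitrary isotherms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdarias, Gisclon and Junca proved that front tracking solutions of the two-species adsorption system are stable, along subsequences, under weak limits of the inlet velocity. They assumed genuine nonlinearity and BV concentrations, and conjectured that the first assumption can be removed. We prove the conjecture, with a BV bound that is linear instead of quadratic. For arbitrary isotherms and concentration data of finite 3-variation, we also prove uniqueness among all bounded entropy solutions and convergence of the whole family with a rate. The exponent 3 is sharp for uniqueness. For a class of isotherms containing the standard Langmuir models, uniqueness and strong stability of the concentration hold for all measurable data.

## 1. Introduction

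### 1.1 The problem

On $\Omega=(0,T)\times(0,X)$ we consider
$$\partial_t I(c)+\partial_x(uc)=0,\qquad \partial_t h(c)+\partial_x u=0,$$
$$c(0,x)=c_0(x),\qquad c(t,0)=c_b(t),\qquad u(t,0)=u_b(t).$$
Here $I=c+q_1$ and $h=q_1+q_2$. The only standing assumption on the isotherms is
$$q_1,q_2\in C^2([0,1]),\qquad q_1'\ge0\ge q_2'.$$
The data are measurable, with $0\le c_0,c_b\le1$ and $\Lambda^{-1}\le u_b\le\Lambda$. Put
$$a=1+h,\qquad f=q_1-ch,\qquad H=f'+a\ge1,\qquad G(c)=\exp\Big(-\int_0^c\frac{h'}{H}\Big).$$
A direct computation gives $G''=G\,(h'I''-h''I')/H^2$.

For Lipschitz $\psi$, let $P_\psi'=f'\psi'$ and $Q_\psi=a\psi+P_\psi$. Then $Q_\psi'=h'\psi+H\psi'$, so we may take $Q_G=0$.

As in [1, Definition 2.1], an **entropy solution** is a pair with $0\le c\le 1$ and $0\le u\in L^\infty(\Omega)$ such that
$$\iint_\Omega\big(u\psi(c)\phi_x+Q_\psi(c)\phi_t\big)+\int_0^Tu_b\psi(c_b)\phi(t,0)\,dt+\int_0^XQ_\psi(c_0)\phi(0,x)\,dx\ge0\tag{1}$$
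for all smooth convex $\psi$ and all $0\le\phi\in C_c^\infty([0,T)\times[0,X))$. By approximation, $\psi$ and $\phi$ may be Lipschitz. No positive lower bound on $u$ and no trace property is assumed.

Define $c_I$ on $(-T,X)$ by $c_I(s)=c_b(-s)$ for $s<0$ and $c_I(s)=c_0(s)$ for $s>0$. Its $p$-variation is
$$V_p=V_p(c_I)=\sup_{s_0<\dots<s_n}\sum_i|c_I(s_i)-c_I(s_{i-1})|^p .$$
Thus $V_p<\infty$ means $c_I\in BV^{1/p}$, and $V_3\le V_1$.

### 1.2 Previous results

* Entropy solutions exist for BV concentrations and non-convex isotherms [2].
* Suppose the system is genuinely nonlinear ($f''\neq0$) and $V_1<\infty$. Theorem 7.2 of [1] shows that front tracking solutions satisfy $u=u_b(t)v(t,x)$ with $TV_t\ln v\le C(V_1+V_1^2)$. The main result, Theorem 8.1, shows that if $u_b^\varepsilon\rightharpoonup u_b$, then along a subsequence $c^\varepsilon\to c$ and $u^\varepsilon-u_b^\varepsilon v\to0$ in $L^1$. The authors conjecture that convexity is unnecessary. They note that convergence of the whole family requires a uniqueness theorem.
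* The velocity can blow up for rough data [3]. Bourdarias, Gisclon, Junca and Peng [4] proved existence in $BV^{1/3}$ and showed that this space is critical. Using Lagrangian coordinates, they also obtained a uniqueness result for the initial value problem when one gas is more active than the other.
* Haspot and Junca [5] proved existence, and a decomposition analogous to $u=u_bv$, for small $BV^{1/3}\times L^\infty$ data. They treat $2\times2$ systems with one genuinely nonlinear and one linearly degenerate field.
* For non-convex flux, Bourdarias, Choudhury, Guelmame and Junca [6] proved existence in $BV^{1/3}\times L^\infty$ for triangular systems with uniformly separated speeds. The Lagrangian form of our system is triangular. They bound the transported component in $L^\infty$ and state uniqueness as an open problem.

The general non-convex theory [7] requires small total variation of all the data, including $u_b$.

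### 1.3 New results

We use either of two hypotheses.

* **(A)** $V_3(c_I)<\infty$. The isotherms are arbitrary.
* **(B)** $G$ is convex. The concentration data are arbitrary.

Hypothesis (B) holds for an inert gas together with a concave isotherm ($q_1=0$, $q_2''\le0$), for linear isotherms, and for binary Langmuir isotherms with equal saturation capacities. In each case $h'I''-h''I'=-h''\ge0$.

Throughout, $C_0$ denotes constants depending only on the isotherms. Constants $C$ may also depend on $T,X,\Lambda$ and, under (A), on a bound for $V_3$. In statements about BV data they may depend on a bound for $V_1$.

**Theorem 1 (uniqueness and strong stability).** Assume (A) or (B). There is exactly one entropy solution $(c,u)$, and $c\in C([0,T];L^1(0,X))$.

Let $\Lambda^{-1}\le u_b^\varepsilon\le\Lambda$, and let $(c^\varepsilon,u^\varepsilon)$ be the solution with data $(c_0,c_b,u_b^\varepsilon)$. If $u_b^\varepsilon\rightharpoonup u_b$ weakly-$*$, then the whole family satisfies
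$$c^\varepsilon\to c\ \text{ in }C([0,T];L^1(0,X)),\qquad u^\varepsilon\rightharpoonup u\ \text{ weakly-}*\text{ in }L^\infty(\Omega).$$

Set
$$\omega_\varepsilon=\sup_{t\le T}\Big|\int_0^t(u_b^\varepsilon-u_b)\Big|.$$
By Arzelà–Ascoli, weak-$*$ convergence implies $\omega_\varepsilon\to0$.

**Theorem 2 (structure of the velocity and rates).** Assume (A), and write $u=u_b(t)v(t,x)$.

(a) We have $|\ln v|\le C_0(1+V_3)$ and
$$\sup_t\|c^\varepsilon(t)-c(t)\|_{L^1}+\|u^\varepsilon-u_b^\varepsilon v\|_{L^1(\Omega)}\le C\omega_\varepsilon^{1/90}.$$

(b) If $V_1<\infty$, then for almost every $x$ and $t$,
$$TV\big(\ln v(\cdot,x)\big)+TV\big(\ln v(t,\cdot)\big)\le C_0V_1 .$$
Moreover,
$$\sup_t\|c^\varepsilon(t)-c(t)\|_{L^1}\le C\omega_\varepsilon,\qquad \|u^\varepsilon-u_b^\varepsilon v\|_{L^1(\Omega)}\le C\omega_\varepsilon^{1/2}.$$

Part (b) proves the conjecture of [1], with no condition on the zeros of $f''$. The rate $\omega_\varepsilon$ is optimal, since the position of a single shock issuing from the corner is a multiple of $\int_0^tu_b$. We do not claim that the other exponents are optimal. Under (B) alone, we do not claim strong convergence of $u^\varepsilon-u_b^\varepsilon v$.

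**Theorem 3 (sharpness).** Suppose there are $k_\pm\in(0,1)$ with $f''(k_\pm)\ne0$ and $G''(k_-)>0>G''(k_+)$. Then there are constant inlet data and an initial datum, with $V_p(c_I)<\infty$ for every $p>3$, which admit a continuum of entropy solutions with $u>0$ a.e. Some sequence of these solutions has no subsequence whose velocities converge in $L^1$.

The hypothesis holds for an inert gas together with an S-shaped isotherm, that is, when $q_1=0$ and $q_2''$ changes sign at a point where $q_2'<0$. So $V_3$ cannot be replaced in (A) by any $V_p$ with $p>3$.

**Method and credits.** We use Dafermos' polygonal approximation [8]. Interactions are measured by the area between a chord and the flux, as in [9]. We label individual waves as Bianchini and Modena do [10], and Step 1 of Section 4 is in the spirit of their analysis of joined waves. Step 3 uses the mass between level curves, an idea related to Marconi's length estimate [11].

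The uniqueness proof combines Kuznetsov's comparison method [12], the Lagrangian coordinate of [4], and the use of potentials for one-dimensional transport (cf. [13]). The counterexample uses accumulating Riemann problems, like the blow-up examples in [3, 6]. None of the results of these papers is assumed below.

## 2. Preliminaries

Let $\sigma(c,k)=(f(c)-f(k))/(c-k)$. Monotonicity of the isotherms gives
$$\sigma(c,k)+a(c)=1+(1-k)\frac{q_1(c)-q_1(k)}{c-k}-k\,\frac{q_2(c)-q_2(k)}{c-k}\in[1,C_0].\tag{2}$$
For $\psi=|\cdot-k|$ the fluxes are $P(c,k)=\sigma(c,k)|c-k|$, which is symmetric, and $Q(c,k)=P(c,k)+a(c)|c-k|$. By (2),
$$|c-k|\le Q(c,k)\le C_0|c-k|.\tag{3}$$

Summing along arithmetic progressions of step $\tau$ gives, for any function $\varphi$ on an interval,
$$\int|\varphi(s+\tau)-\varphi(s)|^p\,ds\le\tau V_p(\varphi).\tag{4}$$

**Change of time.** Let $U(t)=\int_0^tu_b$ and write
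$$c(t,x)=c^*(U(t),x),\qquad u(t,x)=u_b(t)\,v^*(U(t),x).\tag{5}$$
Substitution in (1) shows that $(c,u)$ is an entropy solution exactly when $(c^*,v^*)$ is one with data $(c_0,\,c_b\circ U^{-1},\,1)$. This change preserves $V_p$. **In Sections 3–5 we therefore take $u_b=1$.**

**Jumps.** Fix $\delta=1/n$ with $\delta\|h'\|_\infty\le\frac12$. Let $f_\delta$ be the piecewise affine interpolant of $f$ on the grid $\delta\mathbb Z\cap[0,1]$.

A *jump* is an ordered pair $F=(l,r)$ of distinct grid points. It has size $s_F=|r-l|$, slope $\sigma_F=\sigma(l,r)$, and chord $\ell_F$, the affine function equal to $f$ at $l$ and $r$. It is *elementary* if $s_F=\delta$. It is *admissible* if $(r-l)(\ell_F-f_\delta)\ge0$ between $l$ and $r$. A *subjump* of $F$ is a jump with the same direction whose endpoints lie between $l$ and $r$.

The *fan* of $(l,r)$ consists of the maximal affine pieces of the concave envelope of $f_\delta$ on $[l,r]$ if $l<r$, and of the convex envelope on $[r,l]$ if $l>r$. These pieces are admissible jumps. Listed from $l$ to $r$, they have strictly decreasing slopes.

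Define
$$L(F)=\ln\frac{\sigma_F+a(r)}{\sigma_F+a(l)},\qquad A(F)=\int_l^r(\ell_F-f_\delta)\,dk .$$
By (2), $|L(F)|\le\|h'\|_\infty s_F$. Define $g_\delta$ on the grid by $g_\delta(0)=0$ and $g_\delta(k+\delta)-g_\delta(k)=-L(k,k+\delta)$. It is $\|h'\|_\infty$-Lipschitz. Put
$$E(F)=L(F)+g_\delta(r)-g_\delta(l).$$
Both $A$ and $E$ vanish on elementary jumps.

**Lemma 4.** There is $K$, depending only on the isotherms, such that each of the two functions $\Psi=KA\pm E$ has the following properties for admissible $F$.

1. $0\le\Psi(F)\le2KA(F)\le C_0s_F^3$.
2. If $F_i$ are non-overlapping admissible subjumps of $F$, then $\sum\Psi(F_i)\le\Psi(F)$.
3. If $(F_i)$ is the fan of a subjump of size $s_F-\rho$, then $\Psi(F)-\sum\Psi(F_i)\le C_0\rho$. The empty subjump is allowed.

*Proof.* Let $b=\sigma_F+a$. Admissibility gives $\sigma_F\ge\sigma(l,k)$ for grid points $k\neq l$ between $l$ and $r$. By (2), $b\ge1$ at all grid points of this interval, and hence $b\ge\frac12$ throughout it.

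Take grid points $k_0,\dots,k_m$ in the interval, ordered from $l$ towards $r$, and let $F_i=(k_{i-1},k_i)$. Let $\zeta$ be the piecewise affine interpolant of $\ell_F-f$ at these points. It has the sign of $r-l$, and its slopes are $z_i=\sigma_F-\sigma_{F_i}$. We have $L(F_i)=\mu_i(z_i)$, where
$$\mu_i(z)=\ln\frac{b(k_i)-z}{b(k_{i-1})-z}.$$
For $z$ between $0$ and $z_i$, the numerator and denominator are at least $1$. Hence $|\mu_i'|+|\mu_i''|\le C_0s_{F_i}$ there.

Suppose first that $k_0=l$ and $k_m=r$. Then $\sum\mu_i(0)=L(F)$ and
$$\sum z_i\mu_i'(0)=-\int_l^r\zeta'\,(1/b)'=\int_l^r\zeta\,(1/b)''.$$
Since $\zeta$ has one sign and vanishes at the endpoints, summation by parts gives
$$\int|\zeta'|^2\le\sum_{0<i<m}|\zeta(k_i)|\,|z_{i+1}-z_i|\le\|f''\|_\infty\sum_{0<i<m}|\zeta(k_i)|\frac{|k_{i+1}-k_{i-1}|}2=\|f''\|_\infty\int|\zeta|.$$
The $g_\delta$ terms telescope, so Taylor's formula yields
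$$\Big|E(F)-\sum E(F_i)\Big|\le K\int|\zeta|=K\Big(A(F)-\sum A(F_i)\Big).$$
Using all grid points gives $|E(F)|\le KA(F)$. Since $|\ell_F-f_\delta|\le C_0s_F^2$, assertion 1 follows. Assertion 2 follows after filling the gaps between the $F_i$ with elementary jumps.

For assertion 3, let the $k_i$ be the vertices of the fan. Then $|\zeta|$ is convex, and it is at most $C_0\rho$ at $k_0$ and $k_m$. Hence $\max|\zeta|+\int|\zeta'|\le C_0\rho$. It follows that $\sum A(F_i)=A(F)+O(\rho)$ and
$$\sum L(F_i)=\ln\frac{b(k_m)}{b(k_0)}+O\Big(\int|\zeta'|\Big)=L(F)+O(\rho).$$
Since $g_\delta$ is Lipschitz, this proves the assertion. The empty case follows from assertion 1. ∎

## 3. Front tracking

Let $c_I$ be a grid-valued step function with finitely many jumps. Extend $c_b$ to $t>T$ by its last value. We construct a piecewise constant pair $(c,v)$ on $[0,\infty)\times[0,X]$, with $v$ in the role of $u$.

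Replace every jump of $c_I$ by its fan, and call the resulting jumps *fronts*. A front coming from a jump of $c_b$ at time $t_0$ *waits* at $(t_0,0)$ and enters the column at time $t_0$. Fronts inside the column are *active*.

At each time the active fronts determine $c$. They determine $v$ by the rules $v=1$ near $x=0$ and $v_r=e^{L(F)}v_l$ across $F$. An active front moves with speed
$$j_F=\frac{v_l}{\sigma_F+a(l)}=\frac{v_r}{\sigma_F+a(r)}>0.\tag{6}$$

Fronts that meet are replaced by the fan of their outer states, or by nothing if those states agree. A front reaching $x=X$ *exits* and stays attached to its exit point. The speeds are recomputed after every event. By (6), adjacent fronts approach exactly when the left one has the smaller slope. In particular, the fronts of a fan separate.

Let $\Sigma_t$ be the oriented broken line
$$(+\infty,0)\to(t,0)\to(t,X)\to(0,X).$$
Let $\mathcal F(t)$ be the ordered list of the waiting, active and exited fronts on it.

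**Waves.** Divide every initial front into elementary jumps, called *waves*. Each wave has strength $\delta$, a direction, and a *cell*, the grid interval it crosses. In their order along $\Sigma_0$, the waves form a path on the grid.

At a collision, repeatedly delete adjacent opposite waves among the incoming ones, until a monotone path remains. Distribute the remaining waves, in order, among the outgoing fronts. Waves not yet deleted are *live*. Every front consists of consecutive live waves.

There are $V_1/\delta$ waves, so only finitely many collisions involve deletion. In any other collision the incoming fronts have one direction and increasing slopes. If $l<r$, their chords form a convex polygon above $f_\delta$, so a single front emerges. The case $l>r$ is symmetric. Such collisions reduce the number of fronts. Hence there are finitely many events, and the construction is global.

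**Basic bounds.** Inserting an intermediate value between two consecutive terms of a sequence does not increase its $p$-variation, by convexity of $|\cdot|^p$. Deleting waves replaces the sequence of states by a subsequence. Thus, for $p\ge1$,
$$V_p(c|_{\Sigma_t})\le V_p,\qquad\sum_{F\in\mathcal F(t)}s_F^p\le V_p.\tag{7}$$
By construction,
$$\ln v(t,x)=g_\delta(c_b(t))-g_\delta(c(t,x))+R(t,x),\qquad R(t,x)=\sum_{F\text{ active in }(0,x)}E(F).\tag{8}$$
Lemma 4, (7) and the bound on $L$ give
$$|\ln v|\le C_0(1+V_3),\quad TV_xR\le C_0V_3,\quad TV_x\ln v\le C_0V_1,\quad C^{-1}\le j_F\le C.\tag{9}$$

Nothing propagates upstream, so the restriction to $[0,x]$ is the same construction for a shorter column. In particular, $V_p(c(\cdot,x))\le V_p$, and at most $V_1/\delta$ fronts cross a line $x=\text{const}$.

**Entropy production.** Let $[\cdot]$ denote the right value minus the left value. By (6),
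$$[v\psi(c)]-j_F[Q_\psi(c)]=j_FD_F(\psi),\qquad D_F(\psi):=\sigma_F[\psi]-[P_\psi]=-\int_l^r(\ell_F-f)\,\psi''.\tag{10}$$
For convex $\psi$, admissibility and $|f-f_\delta|\le C_0\delta^2$ give
$$D_F(\psi)\le C_0\delta^2\operatorname{Lip}\psi.\tag{11}$$
Jumps of $v$ across lines $t=\text{const}$ produce no term, because $v$ is not differentiated in $t$. Hence $(c,v)$ is an exact weak solution, and it satisfies (1) up to an error $O(\delta V_1)$.

## 4. Regularity of the velocity in time

**Proposition 5.** For almost every $x$ and every $\tau>0$, the front tracking solution satisfies
$$TV\big(\ln v(\cdot,x)\big)\le C_0V_1,\qquad\int_0^T|\ln v(t+\tau,x)-\ln v(t,x)|\,dt\le C(\tau+\delta)^{1/9}.$$

*Proof.* By shortening the column, it suffices to treat $x=X$. Let
$$S(t)=\sum_{F\in\mathcal F(t)}\Psi(F),$$
for either choice of $\Psi$. Half the difference of the two choices is $\sum_{\mathcal F(t)}E(F)$. This differs from $R(t,X)$ by the sums over waiting and exited fronts. By (7), each of these sums has total variation in $t$ at most $C_0V_3$. In view of (4), (7) and (8), it is enough to prove both estimates for $S$.

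**Step 1: a two-time inequality.** Let $t_1<t_2$ be times at which no event occurs. For $F\in\mathcal F(t_1)$, let $\rho_F$ be the total strength of its waves deleted during $(t_1,t_2)$. We claim that
$$S(t_1)-S(t_2)\le C_0\sum_{F\in\mathcal F(t_1)}\min\big(\rho_F,A(F)\big).\tag{12}$$

Suppose two waves of $F$ survive until $t_2$. A wave between them never has a live neighbour of the opposite direction, so it also survives. The survivors therefore form a subjump of $F$, possibly empty. Call the jumps of its fan the *cores* of $F$.

Each core $B$ remains inside a single front until $t_2$. Indeed, suppose a collision splits it, and take $B$ increasing. The outgoing concave envelope $\varphi$ then has a vertex $k$ in the interior of $B$. At $k$ it lies strictly above its own chord over $B$, and that chord lies above $\ell_B$. Thus $f_\delta(k)=\varphi(k)>\ell_B(k)$, contradicting the admissibility of $B$. The decreasing case is symmetric.

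By Lemma 4(2), $S(t_2)$ is at least the sum of $\Psi$ over all cores. Assertions 1 and 3 of that lemma now give (12).

**Step 2: the BV bound.** Each wave is deleted at most once, and the total strength is $V_1$. By (12), the negative variation of $S$ is at most $C_0V_1$. Since $0\le S\le C_0V_3\le C_0V_1$, we obtain $TV(S)\le C_0V_1$.

**Step 3: blocks of waves.** Fix $\eta\in[\delta,1]$. Cut the initial list of waves into consecutive *blocks*, closing a block as soon as the oscillation of its states reaches $\eta$. Each block has oscillation at most $2\eta$, and there are at most $1+V_3\eta^{-3}$ blocks.

A *class* consists of the waves with a given block and a given cell. A live wave is *solitary* when it is the only live member of its class. If a wave $w$ belongs to the front $F$ and its cell has midpoint $k$, put
$$e_w=|\ell_F(k)-f_\delta(k)|.$$
Then $A(F)=\sum_{w\in F}\delta e_w$ and $e_w\le C_0s_F^2$. We prove three facts.

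*(i) The waves that are ever solitary have total strength at most $C\eta^{-2}$.*

Each class contains at most one such wave, and each block contains at most $2\eta/\delta$ classes.

*(ii) The non-solitary waves in any one front have total strength at most $4\eta$.*

If all live waves of a block lie in $F$, they have distinct cells and are solitary. Any other block meeting $F$ contains the first or the last wave of $F$. There are at most two such blocks, and each contributes at most $2\eta$.

*(iii) We have*
$$\int_0^\infty\sum_{w\text{ active, non-solitary}}\delta e_w\,dt\le C\eta^2 .$$

Fix a class whose cell has midpoint $k$. Since $(c,v)$ is a weak solution, there is a Lipschitz function $\Pi$ with
$$\Pi_t=-v(c-k),\qquad\Pi_x=I(c)-ka(c)-f_\delta(k).$$
The second expression is the average of $(c-k')(\sigma(c,k')+a(c))$ over the two endpoints $k'$ of the cell. As $c$ is grid-valued, (2) shows that it has the sign of $c-k$ and modulus at most $C_0|c-k|$. Thus $\Pi$ increases along $\Sigma_t$ where $c>k$, and decreases where $c<k$.

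Let $\pi_w(t)$ be the value of $\Pi$ at the position of $w$ on $\Sigma_t$. It is constant while $w$ is waiting and after it exits. While $w$ lies in an active front $F$, (6) gives
$$\pi_w'=j_F\big(\ell_F(k)-f_\delta(k)\big).$$
This equals $j_Fe_w$ for an increasing wave and $-j_Fe_w$ for a decreasing wave.

Let $w_1,\dots,w_m$ be the live members of the class, in order, and put
$$\Xi=\sum_{i<m}|\pi_{w_{i+1}}-\pi_{w_i}|.$$
Their directions alternate. Between $w_i$ and $w_{i+1}$ we have $c>k$ if $w_i$ is increasing, and $c<k$ otherwise. Hence, as long as $m\ge2$,
$$\Xi'\le-\sum_{w_i\text{ active}}j_Fe_{w_i}$$
between events. Deletions do not increase $\Xi$, by the triangle inequality.

Initially $\Xi\le C_0\eta|J|$, where $J\subset[-T,X]$ is the interval spanned by the block. These intervals have disjoint interiors. Multiply by $\delta$, sum over the at most $2\eta/\delta$ classes of each block, and use $j_F\ge C^{-1}$. This proves (iii).

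For $\lambda\in[\delta,1]$, facts (i) and (iii) with $\eta=\sqrt\lambda$ give
$$\int_0^T\sum_{F\text{ active},\ s_F\le\lambda}A(F)\,dt\le C(\lambda^2\eta^{-2}+\eta^2)\le C\lambda.\tag{13}$$

**Step 4: the translation estimate.** We may assume $\lambda:=(\tau+\delta)^{1/9}\le1$. Now use blocks with $\eta=\lambda^4$. Integrate (12), with $(t_1,t_2)=(t,t+\tau)$, over $t\in(0,T)$. The contributions are as follows.

* Exited fronts contribute nothing.
* A waiting front contributes only if it enters during $(t,t+\tau)$. These fronts contribute at most $C_0\tau V_3$ in total.
* Active fronts with $s_F\le\lambda$ contribute at most $C\lambda$, by (13).
* At each time there are at most $V_3\lambda^{-3}$ larger fronts. By (ii), their non-solitary waves contribute at most $C\eta\lambda^{-3}=C\lambda$.
* A given solitary wave is deleted during $(t,t+\tau)$ only for a set of $t$ of measure at most $\tau$. By (i), solitary waves contribute at most $C\tau\eta^{-2}\le C\lambda$.

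Thus $\int_0^T(S(t)-S(t+\tau))^+dt\le C\lambda$. Also $\big|\int_0^T(S(t)-S(t+\tau))\,dt\big|\le\tau\sup S$. Together these give $\int_0^T|S(t+\tau)-S(t)|\,dt\le C\lambda$. ∎

**Existence under (A).** Any measurable datum has grid-valued step approximations with
$$\delta_n\to0,\qquad\|c_I^n-c_I\|_{L^1}+\delta_nV_1(c_I^n)\to0.\tag{14}$$
Choose the step function first, then round its values to a sufficiently fine grid. Under (A), $c_I$ has one-sided limits everywhere, so the step functions can be obtained by sampling it. We then also arrange $V_p(c_I^n)\le V_p(c_I)+1/n$ for $p=1,3$.

By (4), (7)–(9), Proposition 5 and the Kolmogorov–Riesz theorem, a subsequence of $(c^n,v^n)$ converges in $L^1(\Omega)$. The limit $(c,v)$ is an entropy solution, by (10), (11) and (14). It satisfies $|\ln v|\le C_0(1+V_3)$. By lower semicontinuity it satisfies the variation bounds of Theorem 2(b). For almost every $x$ it also satisfies
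$$\int_0^{T-\tau}|v(t+\tau,x)-v(t,x)|\,dt\le C\tau^\alpha,\tag{15}$$
where $\alpha=1/9$ in general and $\alpha=1$ if $V_1<\infty$.

## 5. Comparison with an arbitrary entropy solution

Let $(c,u)$ be any entropy solution with $u_b=1$ and measurable datum $c_I$. Taking $\psi=\pm1$ in (1) gives a Lipschitz potential $Y$ with
$$Y_t=u,\quad Y_x=-a(c),\quad Y(t,0)=t,\quad Y(0,x)=\Gamma(x):=-\int_0^xa(c_0).$$
Since $u\ge0$, we have $Y\ge\Gamma$. Call $t$ *regular* if it is a Lebesgue point of $t\mapsto c(t,\cdot)\in L^1(0,X)$.

Define the modulus
$$\mathfrak m(\eta)=\eta+\inf_k\big(\|c_I-k\|_{L^1}+\eta\|k'\|_{L^1}\big),$$
where $k$ ranges over $C^1([-T,X];[0,1])$. It is nondecreasing, tends to $0$ with $\eta$, and satisfies $\mathfrak m(N\eta)\le N\mathfrak m(\eta)$ for $N\ge1$. It depends on $c_I\in L^1$ in a 1-Lipschitz way. If $V_p<\infty$, mollification and (4) give $\mathfrak m(\eta)\le C\eta^{1/p}$ for bounded $\eta$.

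Let $(\hat c,\hat v)$ be a front tracking solution, with datum $\hat c_I$, potential $\hat Y$ and $\hat\Gamma=\hat Y(0,\cdot)$. The map $(t,x)\mapsto(\hat Y(t,x),x)$ is a piecewise affine bi-Lipschitz map of $[0,\infty)\times[0,X]$ onto $\{y\ge\hat\Gamma(x)\}$. Write its inverse as $(\mathcal T(y,x),x)$ and set $\mathcal C(y,x)=\hat c(\mathcal T(y,x),x)$. Then
$$\mathcal T_y=1/\hat v,\qquad\mathcal T_x=a(\mathcal C)/\hat v,\qquad\mathcal T(y,0)=y.\tag{16}$$

By (6), a front becomes a segment $y=y_F(x)$ of slope $\sigma_F$, with the state $l$ on the side of larger $y$. Therefore
$$\partial_x\psi(\mathcal C)+\partial_yP_\psi(\mathcal C)=\sum_FD_F(\psi)\,\mathrm{Dirac}\big(y-y_F(x)\big).\tag{17}$$
Let $\psi$ be convex, and let $\hat\Gamma\le\gamma_1\le\gamma_2$ be Lipschitz curves that meet the fronts only for a null set of $x$. By (11) and (17), for almost every $x$,
$$\frac d{dx}\int_{\gamma_1}^{\gamma_2}\psi(\mathcal C)\,dy\le\Big[\psi(\mathcal C(\gamma_i,x))\gamma_i'-P_\psi(\mathcal C(\gamma_i,x))\Big]_{i=1}^{i=2}+C_0\delta V_1(\hat c_I)\operatorname{Lip}\psi.\tag{18}$$

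Put
$$\Delta=\|c_I-\hat c_I\|_{L^1}+\delta V_1(\hat c_I),$$
and take $\eta>\|h'\|_\infty\Delta$, so that $|\Gamma-\hat\Gamma|<\eta$. Let $\theta$ be a smooth probability density supported in $(\eta,2\eta)$, with $\|\theta'\|_{L^1}\le C_0/\eta$. For $\beta\in(\eta,2\eta)$ the function
$$c_\beta(t,x)=\mathcal C(Y(t,x)+\beta,x)$$
is well defined. Fix $t$. By Fubini's theorem, for almost every $\beta$ the curve $Y(t,\cdot)+\beta$ meets the discontinuities of $\mathcal C$ and $\nabla\mathcal T$ only for a null set of $x$. We use only such $\beta$.

**Lemma 6.** At every regular time $t$,
$$\int\theta(\beta)\,\|c(t)-c_\beta(t)\|_{L^1}\,d\beta\le C\big(\Delta+\mathfrak m(\eta)\big),$$
where $C$ depends only on the isotherms, $T$ and $X$.

*Proof.* For each grid point $k$, put
$$\rho_k(y,x)=\int\theta(\beta)\,\mathbf 1_{\{\mathcal C(y+\beta,x)=k\}}\,d\beta.$$
This function is Lipschitz, and it is smooth away from finitely many lines $x=\text{const}$.

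In (1), take $\psi=|\cdot-k|$ and $\phi=\rho_k(Y,x)\chi_1\chi_2$. Here $\chi_1$ and $\chi_2$ are nonincreasing cutoffs in time and space, approximating the indicators of $[0,t)$ and $[0,X)$. Sum over $k$. Since $Y_t=u$ and $Y_x=-a(c)$,
$$u|c-k|\,\partial_x\big(\rho_k(Y,x)\big)+Q(c,k)\,\partial_t\big(\rho_k(Y,x)\big)=u\big(|c-k|\,\partial_x\rho_k+P(c,k)\,\partial_y\rho_k\big)(Y,x).$$
Apply (17) with $\psi=|\cdot-c|$, the value of $c$ being frozen. By the symmetry of $P$ and (11), the sum over $k$ of the right side is at most
$$C_0\delta^2\,u\sum_F\theta\big(y_F(x)-Y\big).$$
For fixed $x$, we have $\int_0^Tu\,\theta(y_F-Y)\,dt\le1$, and there are at most $V_1(\hat c_I)/\delta$ fronts. This term therefore contributes at most $C\Delta$. The term containing $\chi_2'$ is nonpositive. Using (3), we obtain
$$\int\theta\,\|c(t)-c_\beta(t)\|_{L^1}d\beta\le C\Delta+\int\theta\,\Big(\|c_b-\hat c_b(\cdot+\beta)\|_{L^1(0,T)}+C_0\|c_0-c_\beta(0)\|_{L^1}\Big)d\beta.$$
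The inlet term is at most $\Delta+C\mathfrak m(\eta)$, by comparison with a function $k$ as in the definition of $\mathfrak m$.

For the initial term, take such a function $k$. Apply (18) with $\gamma_1=\hat\Gamma$, $\gamma_2=\Gamma+\beta$ and $\psi=|\cdot-k(x)|$. The dependence of $k$ on $x$ adds at most $3\eta|k'|$. The lower curve contributes $Q(\hat c_0,k)\le C_0|\hat c_0-k|$. With $c_\beta=c_\beta(0,x)$, the upper curve contributes
$$-a(c_0)|c_\beta-k|-P(c_\beta,k)\le-Q(k,c_\beta)+C_0|c_0-k|\le-|c_\beta-k|+C_0|c_0-k|.$$
The integral on the left of (18) is nonnegative, and it is at most $2\eta$ at $x=0$. Integrating in $x$ gives
$$\|c_\beta(0)-c_0\|_{L^1}\le C\big(\Delta+\eta+\|c_I-k\|_{L^1}+\eta\|k'\|_{L^1}\big).$$
Take the infimum over $k$. ∎

**Lemma 7.** We have
$$\|Y-\hat Y\|_{L^\infty(\Omega)}\le C\big(\Delta+\mathfrak m(\eta)\big).$$
The constant depends on the data only through a bound for $V_3(\hat c_I)$, and under (B) it is independent of the data. With a constant depending on a bound for $V_1(\hat c_I)$, we also have, at regular times,
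$$\|c(t)-\hat c(t)\|_{L^1}\le C\big(\Delta+\mathfrak m(\eta)\big).$$

*Proof.* Fix a regular $t$ and put $\gamma=Y(t,\cdot)+\beta$. By (16),
$$\frac d{dx}\mathcal T(\gamma(x),x)=\frac{a(c_\beta)-a(c)}{\hat v},\qquad\mathcal T(\gamma(0),0)=t+\beta.$$
By (9), it follows that
$$\sup_x|\mathcal T(\gamma(x),x)-t|\le\kappa_\beta:=\beta+C\|c(t)-c_\beta(t)\|_{L^1}.$$
Hence $|\gamma-\hat Y(t,\cdot)|\le C\kappa_\beta$.

Moreover, $|c_\beta(t,x)-\hat c(t,x)|$ is bounded by the variation of $\hat c(\cdot,x)$ over times within $\kappa_\beta$ of $t$. The integral in $x$ of that variation equals the integral of $\sum_{F\text{ active}}s_Fj_F$ over those times. It is therefore at most $CV_1(\hat c_I)\kappa_\beta$. Averaging in $\beta$ and using Lemma 6 proves both estimates.

Under (B), consider instead
$$Z(x)=\Big|\int_{\hat Y(t,x)}^{\gamma(x)}G(\mathcal C(y,x))\,dy\Big|.$$
This is comparable to $|\gamma(x)-\hat Y(t,x)|$, and $Z(0)\le C_0\beta$. Since $P_G=-aG$, the curve $\hat Y(t,\cdot)$ contributes nothing to (18). Applying (18) on the components of $\{Z>0\}$ gives
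$$Z'\le C_0|c-c_\beta|+C_0\Delta\quad\text{a.e.}$$
Integrate in $x$, average in $\beta$, and use Lemma 6. ∎

**Proposition 8.** Let $(c_i,u_i)$, $i=1,2$, be entropy solutions with $u_b=1$, potentials $Y_i$ and data $c_I^i$. Assume that $c_I^1$ satisfies (A), or that (B) holds. Let $d=\|c_I^1-c_I^2\|_{L^1}$, and let $\mathfrak m$ be the modulus of $c_I^1$. Then, for regular times $t_i$ and $0<\eta\le1$,
$$\|Y_1-Y_2\|_\infty\le C\mathfrak m(d),\tag{19}$$
$$\|c_1(t_1)-c_2(t_2)\|_{L^1}\le C\Big(\mathfrak m(\eta)+\frac{\mathfrak m(d)+|t_1-t_2|}{\eta}\Big).\tag{20}$$
If $V_1(c_I^1)<\infty$, then also
$$\|c_1(t_1)-c_2(t_2)\|_{L^1}\le C\big(d+|t_1-t_2|\big).\tag{21}$$

*Proof.* Compare both solutions with the front tracking solutions whose data approximate $c_I^1$ as in (14). The two values of $\Delta$ tend to $0$ and $d$. The modulus of $c_I^2$ is at most $\mathfrak m+d$. In Lemma 7, let $n\to\infty$ and then $\eta\downarrow\|h'\|_\infty d$. This proves (19). It also proves (21), because for BV data $\mathfrak m(\eta)\le C\eta$ and the approximations are uniformly Lipschitz in time with values in $L^1$.

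Next, $u_1\le C$. Under (A), this follows from (9) and the uniform convergence $\hat Y^n\to Y_1$ given by Lemma 7. Under (B), inequality (1) with $\psi=G$ gives
$$u_1G(c_1)\le G(c_b^1(t))\quad\text{a.e.}\tag{22}$$
Consequently $\|Y_1(t_1)-Y_2(t_2)\|_\infty\le C(\mathfrak m(d)+|t_1-t_2|)$.

Estimate (20) is trivial if $\eta\le\|h'\|_\infty d$, since $\mathfrak m(d)\ge d$. Otherwise, for large $n$, set
$$\mathcal C_\eta(y,x)=\int\theta(\beta)\,\mathcal C(y+\beta,x)\,d\beta.$$
This function is $C_0/\eta$-Lipschitz in $y$. By Lemma 6, $c_i(t_i)$ lies within $C(d+\mathfrak m(\eta))+o(1)$ of $\mathcal C_\eta(Y_i(t_i,\cdot),\cdot)$ in $L^1$. The triangle inequality gives (20). ∎

## 6. Proofs of Theorems 1 and 2

**Uniqueness and continuity.** By (5), we may take $u_b=1$. With $d=0$, (19) gives $u_1=u_2$. Estimate (20) with $t_1=t_2$ and $\eta\to0$ gives $c_1=c_2$. The same estimate shows that $c$ is uniformly continuous in $L^1$ on the regular times. Thus it has a representative in $C([0,T];L^1)$, for which (20) and (21) hold at all times.

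**Existence.** Under (A), existence and the bounds on $\ln v$ were proved in Section 4. These bounds are unchanged by (5).

Under (B), take step data $c_I^n\to c_I$ in $L^1$. They satisfy (A), so they have solutions $(c^n,u^n)$. Their moduli are at most $\mathfrak m+\|c_I^n-c_I\|_{L^1}$. Hence (20) gives
$$\limsup_{n,n'\to\infty}\ \sup_t\|c^n(t)-c^{n'}(t)\|_{L^1}\le C\mathfrak m(\eta)$$
for every $\eta\in(0,1]$, and $c^n$ converges strongly. By (22), a subsequence of $u^n$ converges weakly-$*$. Since (1) is linear in $u$, the limit is an entropy solution.

**Stability.** Extend $u_b$ and $u_b^\varepsilon$ by $1$ after time $T$. Extend $c_b$ by a constant, equal to $c_b(T-)$ under (A). Let $U$ and $U^\varepsilon$ be the primitives of the inlet velocities, so that $\|U-U^\varepsilon\|_\infty=\omega:=\omega_\varepsilon$. We may assume $0<\omega\le1$.

Solve the two normalized problems, with inlet concentrations $c_b\circ U^{-1}$ and $c_b\circ(U^\varepsilon)^{-1}$, up to time $T^*=\Lambda T+1$. Denote the solutions and their potentials by $(c^*,v^*,Y^*)$ and $(c^{*\varepsilon},v^{*\varepsilon},Y^{*\varepsilon})$. By uniqueness, (5) turns them into $(c,u)$ and $(c^\varepsilon,u^\varepsilon)$. Let $\mathfrak m$ be the modulus of the first normalized datum.

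The normalized inlet data differ by composition with $U\circ(U^\varepsilon)^{-1}$. This map is $\Lambda^2$-bi-Lipschitz and moves points by at most $\omega$. Comparing with a $C^1$ function, as in the definition of $\mathfrak m$, shows that their $L^1$ distance satisfies $d\le C\mathfrak m(\omega)$. Put $\xi=\omega+\mathfrak m(d)$. Then

* $\xi\to0$ as $\omega\to0$;
* $\xi\le C\omega^{1/9}$ under (A);
* $\xi\le C\omega$ if $V_1<\infty$.

Proposition 8, at the times $U(t)$ and $U^\varepsilon(t)$, gives
$$|Y^{*\varepsilon}(U^\varepsilon(t),x)-Y^*(U(t),x)|\le C\xi,\qquad\sup_t\|c^\varepsilon(t)-c(t)\|_{L^1}\le C\big(\mathfrak m(\eta)+\xi/\eta\big).$$
The time derivatives of these two potentials are $u^\varepsilon$ and $u$, which are uniformly bounded. This proves Theorem 1.

Under (A), the choice $\eta=\omega^{1/12}$ bounds the concentration error by $C\omega^{1/36}$. If $V_1<\infty$, (21) bounds it by $C\omega$.

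It remains to estimate $v^\varepsilon=u^\varepsilon/u_b^\varepsilon$ under (A). For $0<\tau\le1$, (15) shows that $v^*$ lies within $C\tau^\alpha$, in $L^1((0,\Lambda T)\times(0,X))$, of its average
$$\frac{Y^*(s+\tau,x)-Y^*(s,x)}{\tau}.$$
The same holds for $v^{*\varepsilon}$. By (19), the two averages, evaluated at $s=U(t)$ and $s=U^\varepsilon(t)$ respectively, differ by at most $C\xi/\tau$. Therefore
$$\|u^\varepsilon-u_b^\varepsilon v\|_{L^1(\Omega)}\le\Lambda\|v^\varepsilon-v\|_{L^1(\Omega)}\le C\big(\tau^\alpha+\xi/\tau\big).$$
Take $\tau=\omega^{1/10}$ in general, and $\tau=\omega^{1/2}$ if $V_1<\infty$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

**Exact waves.** Write $W=uG(c)$. Let $l\ne r$ both be close to $k_-$, or both close to $k_+$.

If $(r-l)f''<0$, the states are joined by the rarefaction
$$W=\text{const},\qquad x/t=W/(GH)(c).$$
It is well defined because $(GH)'=Gf''$. It satisfies $Hc_t+uc_x=0$ and $u_x+h'c_t=0$, and hence all entropy equalities.

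If $(r-l)f''>0$, the states are joined by the shock (6), which satisfies the entropy inequalities by (10). Taking $\psi=G$ in (10) gives
$$W_r-W_l=-j_F\int_l^r(\ell_F-f)\,G''.$$
Here $j_F$ is comparable to $W_l$, and $\int_l^r(\ell_F-f)$ is comparable to $|r-l|^3$. Thus there is $\kappa>0$ such that
$$\ln\frac{W_r}{W_l}\le-\kappa|r-l|^3\ \text{ near }k_-,\qquad\ln\frac{W_r}{W_l}\ge\kappa|r-l|^3\ \text{ near }k_+.\tag{23}$$
In both cases, the wave speeds are positive and at most the largest value of $u$ in the wave.

**The data.** Let $x^*=X/2$ and $s_n=((\ln n)/n)^{1/3}$ for $n\ge n_0$, with $n_0$ large. On the side $\pm(x-x^*)>0$, put
$$c_0(x)=\begin{cases}k_\pm+s_n,&\dfrac1{2n+1}<|x-x^*|<\dfrac1{2n},\quad n\ge n_0,\\[2mm]k_\pm,&\text{otherwise.}\end{cases}$$
Take $c_b=k_-$ and $u_b=\nu$, where $\nu>0$ will be small. The bumps on each side have $p$-variation at most $2\sum s_n^p$. Hence $V_p(c_I)<\infty$ for every $p>3$.

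**One solution.** Prescribe $u=\nu$ near $x=0$ and near $x=X$. Working from each end towards $x^*$, resolve every jump by the corresponding exact wave. Each bump produces one shock and one rarefaction.

By (23), crossing the $n$-th bump towards $x^*$ multiplies $W$ by at most $e^{-\kappa s_n^3}$, on either side. So, around that bump,
$$0<u\le C\nu\exp\Big(-\kappa\sum_{m=n_0}^{n-1}\frac{\ln m}m\Big)\le C'\nu\,n^{-2}.$$
The gaps between neighbouring jumps there are bounded below by a constant times $n^{-2}$. For small $\nu$, no two waves meet, and no wave reaches $x=X$, up to time $T$.

The resulting pair satisfies (1) for test functions vanishing near $x=x^*$. For a general test function, insert a cutoff in $x$ that vanishes for $|x-x^*|\le\eta$ and equals $1$ for $|x-x^*|\ge2\eta$. The extra term is bounded by
$$C\sup_{|x-x^*|\le2\eta}u,$$
which tends to $0$ with $\eta$. Thus $(c,u)$ is an entropy solution.

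**A continuum of solutions.** Let $\lambda:(0,T)\to[\frac12,1]$ be measurable. Keep the solution on $x<x^*$, and replace it on $x>x^*$ by
$$\Big(c\big(\textstyle\int_0^t\lambda,\,x\big),\ \ \lambda(t)\,u\big(\int_0^t\lambda,\,x\big)\Big).$$
By the change of time (5) and the same cutoff argument, this is an entropy solution with the same data. Near $x=X$ its velocity is $\nu\lambda(t)$, so different functions $\lambda$ give different solutions. For $\lambda_n(t)=\frac34+\frac14\sin nt$, the velocities have no subsequence converging in $L^1(\Omega)$. ∎
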